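# Convergent two-sided precision bounds for quantum metrology with correlated noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Tensor-network methods such as TNQMetro estimate the optimal quantum Fisher information (QFI) per particle under correlated noise, but give no bound on their distance from the optimum. We prove that this quantity is determined, with an explicit error $O(1/n)$, by one semidefinite program for a block of length $n$. The result covers ancilla-assisted estimation with any one-dimensional circuit of bounded depth whose outputs suffer arbitrarily weak loss or depolarization. It also covers, without ancillas, all non-degenerate Gaussian dephasing of finite range. For noise with a mixing quantum memory we show that the best known upper bounds on adaptive strategies converge to an attainable value. For nearest-neighbour dephasing we find the optimum exactly to second order in the correlation strength, and show that spin-squeezed Ramsey interferometry misses it for correlations of either sign.

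**METHOD SUMMARY**

*Nature of problem:* Finding the optimal QFI of a long, noisy chain with a guaranteed error.

*Solution method:* The noise occasionally disconnects the chain. Conditioning on the nearest such event on both sides of a point splits the chain at a cost independent of its length. A weak collective measurement then turns the optimum for one block into a protocol for the chain.

## 1. Introduction

The TNQMetro package of Chabuda and Demkowicz-Dobrzański [1], based on [2], maximizes the QFI over matrix product states (MPS) and matrix product operators (MPO). Its main output for noisy systems is an estimate of $f=\lim_N F_N/N$, where $F_N$ is the optimal QFI at system size $N$. The method has since been extended to adaptive strategies [3,4]. All these calculations are variational, so they bound the optimum only from below.

For uncorrelated noise, Zhou and Jiang [5] proved that $f$ is given by a semidefinite program (SDP). For correlated noise the strongest general result is the sequence of upper bounds of Kurdziałek, Albarelli and Demkowicz-Dobrzański [6], obtained by handing the environment to the experimenter every $m$ steps. Ghosh et al. [7] note that such bounds are not guaranteed to be tight and that no general construction of optimal protocols is known. We resolve both points for broad classes of one-dimensional noise with linear scaling of the QFI.

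Sec. 2 collects the facts about channel QFI that we need. Sec. 3 contains the main theorems, for local circuits and for noise with memory. Sec. 4 treats the phase estimation problem of [1] and discusses the computational cost. Sec. 5 is a summary.

## 2. Background

All systems are finite-dimensional and all channels are continuously differentiable in $\varphi$. A dot denotes the derivative at the working point. A noiseless ancilla is allowed and is suppressed in the notation. The channel QFI is [8]

$$F(\Lambda)=\sup_{\psi,L}\langle\psi|2\dot\Lambda^\dagger(L)-\Lambda^\dagger(L^2)|\psi\rangle, \tag{1}$$

where $L$ is Hermitian. Put

$$Q=\Lambda^\dagger(L),\qquad M=2\dot\Lambda^\dagger(L)-\Lambda^\dagger(L^2)+Q^2,\qquad a(\Lambda)=\sup_{\psi,L}\langle\psi|M|\psi\rangle. \tag{2}$$

We write $\langle M\rangle=2S-W$, with signal $S=\langle\dot\Lambda^\dagger(L)\rangle$. If $V$ is an isometric dilation of $\Lambda$, the noise term is

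$$W=\|(LV-VQ)\psi\|^2=\min_\chi\|LV\psi-V\chi\|^2. \tag{3}$$

Rescaling $L$ gives $a=\sup S^2/W$. The following properties are essentially known in other forms [5,9–12].

**Lemma 1.**

(a) $F\le a$. The function $a$ is convex under mixing with $\varphi$-independent weights and vanishes on $\varphi$-independent channels.

(b) $a(\Lambda_2\circ\Lambda_1)\le a(\Lambda_1)+a(\Lambda_2)=a(\Lambda_1\otimes\Lambda_2)$.

(c) At fixed $\Lambda$, $\sqrt a$ is subadditive in $\dot\Lambda$.

(d) Let $\mathcal R_\sigma(\rho)=\sigma\operatorname{Tr}\rho$ be a *reset*. If $\Lambda=p\mathcal R_\sigma+(1-p)\Lambda^\circ$, with $p,\sigma$ independent of $\varphi$, and $\Lambda^\circ$ has a dilation with $\|\dot V^\circ\|\le g$, then $a(\Lambda)\le4g^2/p$.

*Proof.* (a) follows from $Q^2\ge0$, operator convexity of the square, and $W\ge0$. (c) follows from $a=\sup S^2/W$.

For (b), direct expansion gives $M_{\Lambda_2\circ\Lambda_1}(L)=\Lambda_1^\dagger(M_{\Lambda_2}(L))+M_{\Lambda_1}(\Lambda_2^\dagger L)$. This also bounds the tensor product from above. The choice $L=L_1+L_2$ gives $M=M_1+M_2$ and hence equality.

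For (d), let $U$ dilate the reset, and set

$$V=\sqrt{1-p}\,V^\circ\oplus\sqrt p\,U,\qquad Z=\sqrt{1-p}\,\dot V^\circ\oplus\Big(-\tfrac{1-p}{\sqrt p}\,UV^{\circ\dagger}\dot V^\circ\Big).$$

Then $V^\dagger Z=0$ and $\|Z\|^2\le g^2/p$. The operator $V^{\circ\dagger}\dot V^\circ$ is anti-Hermitian and commutes with $U^\dagger LU$, which acts only on the ancilla. Hence $\dot\Lambda^\dagger(L)=Z^\dagger LV+V^\dagger LZ$. It follows that $S=2\operatorname{Re}\langle Z\psi|(LV-VQ)\psi\rangle$, so $S^2\le4\|Z\|^2W$. ∎

The term $Q^2$ that separates (1) from (2) can be suppressed by measuring $Q$ weakly on the input. This is the idea behind measurement-induced squeezing [13].

**Lemma 2.** For all $\psi$ and $L$,
$$F(\Lambda)\ge\langle\psi|M|\psi\rangle-\tfrac32\|[Q,M]\|^{2/3}.$$

*Proof.* Let $\phi^2$ be the centred normal density of variance $s^2$, and let $\psi_y=\phi(Q-y)\psi$, so that $\int\|\psi_y\|^2dy=1$. Shifting $L$ by a constant leaves $M$ unchanged. Inserting $\psi_y$ and $L-y$ in (1) and integrating gives

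$$F(\Lambda)\ge\int\langle\psi_y|M-(Q-y)^2|\psi_y\rangle\,dy=\mathbb E\langle\psi|e^{itQ}Me^{-itQ}|\psi\rangle-s^2,$$

where $t$ is centred normal with standard deviation $1/(2s)$. The right side is at least $\langle M\rangle-\|[Q,M]\|/(2s)-s^2$. Let $s\to\|[Q,M]\|^{1/3}$. ∎

For $k$ independent copies and an additive observable, the commutator is $O(k)$. The two lemmas therefore give the first equality in

$$a(\Lambda)=\lim_{k\to\infty}\frac{F(\Lambda^{\otimes k})}{k}=4\min_{h:\,\beta_h=0}\|\alpha_h\|. \tag{4}$$

The second equality is Theorem 2 of [5]. Here $K_i$ are linearly independent Kraus operators, $h$ is a Hermitian matrix, $K_i'=\dot K_i-i\sum_jh_{ij}K_j$, $\alpha_h=\sum_iK_i'^\dagger K_i'$ and $\beta_h=\sum_iK_i^\dagger K_i'$. The minimization is an SDP, and $a=\infty$ if it is infeasible.

## 3. Convergent bounds

### 3.1. Locally correlated noise

Consider $N$ cells on a ring. A channel $A_\varphi$ maps each cell to a left and a right wire. A *link* $B_\varphi$ then maps the two wires between neighbouring cells to an output.

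Every periodic circuit of bounded depth and gate range takes this form once enough particles are grouped into a cell. The link collects the gates straddling a cell boundary, their forward light cone, and the final single-particle layer. The gates need not commute, and $\varphi$ may enter non-unitarily.

We assume that

$$B_\varphi=p\,\mathcal R_\sigma+(1-p)B^\circ_\varphi,\qquad p>0, \tag{5}$$

with $p,\sigma$ independent of $\varphi$, and that $A_\varphi$ and $B_\varphi^\circ$ have dilations with derivatives of norm at most $g$. Condition (5) holds if each particle is finally lost or depolarized with any positive probability. The link closing the ring may be a different channel obeying the same assumptions, so both open and periodic boundary conditions are included.

Let $\Lambda_n$ be the block of $n$ cells whose closing link is replaced by a partial trace. Put $a_n=a(\Lambda_n)$, which is the value of the SDP (4).

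**Theorem 1.** The limit $f=\lim F_N/N$ exists and does not depend on the closing link. For all $n$ and $N$,

$$\frac{a_n}{n}\le f\le\frac{a_n+\Gamma}{n},\qquad F_N\le fN+\Gamma,\qquad \Gamma=\frac{512g^2}{p^3}. \tag{6}$$

Any adaptive protocol using the whole ring $T$ times has QFI at most $T(fN+\Gamma)$.

*Proof. Step 1: a linear bound.* Consider a ring or block of $n$ cells whose links have reset weight at least $p'$. Colour the cells with three colours so that neighbours differ. Split the derivative into four parts, one from the links and one from the channels $A$ of each colour.

A channel $A$ followed by its adjacent links has reset weight at least $p'^2$, and within one colour these groups are disjoint. By Lemma 1(b,d), each part therefore contributes at most $4g^2/p'^2$ per gate. There are at most $2n$ gates in total. Lemma 1(c) and the Cauchy–Schwarz inequality give

$$a\le32g^2n/p'^2. \tag{7}$$

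*Step 2: superadditivity.* Discarding the output of one link turns $\Lambda_{n+m}$ into $\Lambda_n\otimes\Lambda_m$. Hence $a_{n+m}\ge a_n+a_m$.

*Step 3: the reverse inequality.* We adapt the splitting technique for Markov chains [14]. Put $q=p/2$ and write $B=q\mathcal R_\sigma+(1-q)B'$. The channel $B'$ still has reset weight at least $p/2$. The chain is thus a mixture in which each link is independently *cut* with probability $q$.

Inspect the link between cells $n$ and $n+1$. If it is not cut, inspect further links in both directions, stopping on each side at the first cut or at the end of the chain. This isolates a cluster with $i$ cells on the left and $j$ on the right. If the first link is cut, $i=j=0$.

The event specifying $(i,j)$ involves only the inspected links. Every other link is unconditioned and averages back to $B$. Up to fixed output states, we obtain the exact identity

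$$\Lambda_{n+m}=\sum_{i,j}\Pr(i,j)\;\Lambda_{n-i}\otimes\Lambda'_{i+j}\otimes\Lambda_{m-j}, \tag{8}$$

where $\Lambda'$ is built from $B'$. Since $\Pr(i\ge s)\le(1-q)^s$, and likewise for $j$, we have $\mathbb E(i+j)\le2/q$. Step 2 shows that $a_n$ is non-decreasing. Convexity, additivity and (7) now give

$$a_{n+m}\le a_n+a_m+\frac{128g^2}{p^2}\cdot\frac2q=a_n+a_m+\Gamma.$$

Thus $a_n$ is superadditive and $a_n+\Gamma$ is subadditive. By Fekete's lemma,

$$f_*:=\sup_n\frac{a_n}{n}=\inf_n\frac{a_n+\Gamma}{n}.$$

*Step 4: identification of the limit.* Apply the same inspection to the closing link of the ring. The cluster has mean size at most $2/q$, and its complement is a block or is empty. So $a(\text{ring})\le a_N+\Gamma\le f_*N+\Gamma$. This bounds $F_N$ and, by Lemma 1(b), the QFI gained per adaptive use.

Conversely, discarding outputs reduces the ring to $\lfloor N/n\rfloor$ copies of $\Lambda_n$. By (4), $\liminf F_N/N\ge a_n/n$ for every $n$. Hence $f=f_*$. ∎

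The proof supplies a protocol. Prepare a nearly optimal $\psi$ from (2) in each block, measure $\sum_iQ_i$ weakly with result $y$, and measure $\sum_iL_i-y$ at the output.

It also justifies the tensor-network ansatz, as [15] did for uncorrelated noise. Given $\delta>0$, fix $n,k$ with $F(\Lambda_n^{\otimes k})\ge(f-\delta)nk$. Take the product of optimal states on consecutive stretches of $nk$ cells, and the sum of their optimal observables. These are an MPS and an MPO, including ancillas, with bond dimensions independent of $N$, and they reach $(f-\delta)N-O(1)$.

Some assumption like (5) is necessary. Let each qubit of a ring undergo $e^{-i\varphi s_xZ_x/2}$, with independent uniform signs $s_x$ given to the experimenter. Let the environment measure every $Z_xZ_{x+1}$. The GHZ state then gives QFI $\mathbb E(\sum_xs_x)^2=N$. If a single qubit is also completely dephased, then all are, and $F_N=0$.

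### 3.2. Noise with memory

We next consider the setting of [6], where correlations have unbounded range and controls may be applied between steps. Each of $N$ steps acts on a probe and on an inaccessible quantum memory, initially in a fixed state. We assume that a step has the form

$$T_\varphi=\mathcal E\circ T_\varphi^\circ,\qquad\mathcal E=p\mathcal R_\sigma+(1-p)\,\mathrm{id},\qquad\kappa:=a(T^\circ)<\infty. \tag{9}$$

Here $\mathcal E$ is a fixed channel on the memory, $p>0$, and $\sigma$ has full rank. The last condition says that a step allows no Heisenberg scaling even when the memory is accessible.

Fix the class of strategies, either parallel or adaptive, and let $F_N$ be the optimal QFI in that class. Combining $m$ steps with controls gives an ordinary channel. Let $b_m$ be the supremum of its coefficient $a$ over controls in the class, with the incoming and outgoing memory both given to the experimenter.

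**Theorem 2.** In either class, $f=\lim F_N/N$ exists and

$$\frac{b_m}{m}-O\Big(\frac{\log m}{m}\Big)\le f\le\frac{b_m}{m}. \tag{10}$$

For parallel strategies $b_m$ is the SDP (4). For adaptive strategies $b_m/m$ equals the asymptotic SDP bound of [6], which is therefore tight as $m\to\infty$.

*Proof.* Lemma 1(b) gives $F_N\le\lfloor N/m\rfloor b_m+m\kappa$, which is the upper bound. In Steps 1–3, implied constants depend only on the model.

*Step 1: removing access to the memory.* Let $J_\varphi$ be the map on the memory during an idle step, in which a fixed probe state is sent and then discarded. It is a strict contraction on states, with a differentiable fixed point $\tau_\varphi\ge p\sigma$. Let $\mu$ be the least eigenvalue of $\sigma$ and put $q=p\mu/2$. Then

$$\mathcal E=q\mathcal R_{\tau_\varphi}+(1-q)\mathcal E'_\varphi,$$

where $\mathcal E'_\varphi$ is a mixture of the identity and a reset to a full-rank state. By (4), the coefficient of a reset is the QFI of its output state. Hence $\kappa'=\kappa+a(\mathcal E')$ is finite.

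Let $a_m$ be the supremum of $a$ over controlled $m$-step blocks whose memory starts in $\tau_\varphi$ and is finally discarded. It is non-decreasing and $O(m)$.

In a block defining $b_m$, condition on the first and last occurrence of $\mathcal R_{\tau_\varphi}$. The steps between them are unconditioned and contribute at most $a_m$. The two outer parts each have mean length at most $1/q$, where the first is the whole block if no reset occurs. Therefore

$$b_m\le a_m+2\kappa'/q+F(\tau_\varphi). \tag{11}$$

*Step 2: the protocol.* It remains to attain $a_m$ up to a constant, so assume $a_m>1$. Choose controls, $\psi$ and $L$ for such a block with $S=W=v\ge a_m-1$, and let $Q$ be as in (2).

Run $k$ copies of the block, each preceded by a gap of $\ell=O(\log m)$ idle steps, with $\epsilon=(1-q)^\ell\le m^{-2}$. Since $\tau_\varphi$ is a fixed point, a gap acts as

$$J_\varphi^\ell=(1-\epsilon)\mathcal R_{\tau_\varphi}+\epsilon J'_\varphi \tag{12}$$

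for some channel $J'_\varphi$. It therefore shrinks traceless operators in trace norm by a factor $\epsilon$. Call the resulting $k$-block channel $\Xi$, and use $\psi^{\otimes k}$ and $L_{\rm tot}=\sum_iL_i$.

*Step 3: signal and noise.* The memory enters block $i$ in a state $\omega_i=(1-\epsilon)\tau_\varphi+\epsilon\omega_i'$. We have $\|\dot\omega_i'\|_1\le O(m)+\epsilon\|\dot\omega'_{i-1}\|_1$, so $\|\dot\omega_i'\|_1=O(m)$.

Let $\Phi$ be the controlled block including its memory wires, let $V$ dilate it, and put $\Delta=LV-VQ$. Define

$$W(\omega)=\operatorname{Tr}[\Delta^\dagger\Delta\,(\omega\otimes\psi)],\qquad Y=\langle\psi|V^\dagger\Delta|\psi\rangle.$$

Since $W(\tau)=v$ and $\tau\ge p\mu\mathbb 1$, every state has $W(\omega)\le v/(p\mu)=O(m)$. Consequently the Hermitian memory operator $Y$ has norm $O(\sqrt m)$.

The signal of block $i$ is

$$(1-\epsilon)v+\epsilon\operatorname{Tr}[L\dot\Phi(\omega_i'\otimes\psi)]+\epsilon\operatorname{Tr}(Y\dot\omega'_i).$$

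By (3), the first trace is at most $\sqrt{m\kappa W(\omega_i')}=O(m)$ in modulus. The second is $O(m^{3/2})$. Thus $S_{\rm tot}\ge k(v-O(1))$.

Let $\xi_i$ be the purified output with the $i$th copy of $V$ replaced by $\Delta-\operatorname{Tr}(\omega_iY)V$. By (3), $W_{\rm tot}\le\|\sum_i\xi_i\|^2$. The diagonal terms satisfy $\|\xi_i\|^2\le W(\omega_i)\le v+O(\epsilon m)$.

For $i<j$, contract $\langle\xi_i|\xi_j\rangle$ up to and including block $i$. This leaves a traceless memory operator of trace norm at most $\|\xi_i\|$. It passes through $j-i$ gaps before being paired with $Y$, so $|\langle\xi_i|\xi_j\rangle|=O(m\epsilon^{j-i})$. Summing, we get $W_{\rm tot}\le k(v+O(1))$ and

$$\langle M_{\rm tot}\rangle\ge k(v-O(1)).$$

*Step 4: squeezing.* Now fix $m$ and $L$. Expand each gap using (12), and let $t$ be the random pattern of resets. Let $I_j(t)$ be the interval of blocks from the last reset before block $j$, or from the start, up to $j$. Then $\Pr(|I_j|>s)\le\epsilon^s$. The operator $\Xi_t^\dagger(L_j)$ is supported on $I_j$, has norm at most $\|L\|$, and has derivative $O(|I_j|)$.

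For $i\le j$ and an independent pattern $t'$,

$$\Xi^\dagger(L_iL_j)-\Xi^\dagger(L_i)\Xi^\dagger(L_j)=\mathbb E\big[\Xi_t^\dagger(L_iL_j)-\Xi_{t'}^\dagger(L_i)\Xi_t^\dagger(L_j)\big].$$

The event $i\notin I_j(t)$ contributes zero, because on it the first term splits into independent factors. On the complementary event both terms are supported on $I_j(t)\cup I_i(t')$.

Hence $Q_{\rm tot}$ and $M_{\rm tot}$ are sums of operators on intervals, with norms decaying exponentially in the interval length. Only overlapping intervals fail to commute, so $\|[Q_{\rm tot},M_{\rm tot}]\|=O(k)$. Lemma 2 gives

$$\liminf_N\frac{F_N}{N}\ge\frac{a_m-O(1)}{m+\ell}.$$

Together with (11), this proves the existence of $f$ and (10).

*Step 5: comparison with [6].* Choose linearly independent Kraus operators for the $m$-step block. Each control $\mathcal C$, which may be taken isometric, gives operators $\alpha_h^{\mathcal C}$ and $\beta_h^{\mathcal C}$. The bound of [6] is $(4/m)\min_h\sup_{\mathcal C}\|\alpha_h^{\mathcal C}\|$, subject to $\beta_h^{\mathcal C}=0$ for all $\mathcal C$. By (4) it is at least $b_m/m$.

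For the converse, consider the closed sets $\{h:\beta_h^{\mathcal C}=0,\ 4\|\alpha_h^{\mathcal C}\|\le b_m\}$. The set for the control preparing the Choi state is compact. Any finitely many controls can be merged with this one using a retained input flag, which makes $\alpha$ and $\beta$ block diagonal. By (4) their sets intersect. By compactness all the sets intersect. ∎

## 4. Example: phase estimation

### 4.1. Phase estimation with correlated noise of finite range

The main example of [1] is the $N$-qubit channel

$$|j\rangle\langle k|\mapsto e^{-i\varphi\mathbf 1\cdot(j-k)}G_{jk}|j\rangle\langle k|,\qquad G_{jk}=e^{-\frac12(j-k)^{\rm T}C(j-k)},$$

with $j,k\in\{0,1\}^N$. Here $C_{xy}=c_{|x-y|+1}$ vanishes for $|x-y|>r$. We assume that $c_*=\min_\vartheta\big(c_1+2\sum_{s=1}^rc_{s+1}\cos s\vartheta\big)$ is positive, so that $C\ge c_*\mathbb 1$.

Ancillas give no advantage here, since every isometry $|j\rangle\mapsto|j\rangle|\chi_j\rangle$ commutes with the channel. Thus $F_N$ is exactly the quantity optimized by TNQMetro. Let $a_n$ be the coefficient of the open chain of $n$ qubits.

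**Theorem 3.** The limit $f$ exists, is the same for open and periodic chains, and satisfies

$$\frac{a_n}{n+r}\le f\le\frac{a_n+\Gamma'}{n+r},\qquad\Gamma'=\frac{2r}{(1-e^{-c_*/4})^r\,(e^{c_*/2}-1)}.$$

*Proof.* Preparing $r$ consecutive qubits in $|0\rangle$ factorizes $G$, so $a_{n+r+m}\ge a_n+a_m$. Fixing end qubits in the same way shows that $a_n$ is non-decreasing.

Split off independent dephasing of variance $c_*/2$. It dephases each qubit completely with probability $1-e^{-c_*/4}$ and otherwise does nothing. A group of $r$ consecutive qubits is thus completely dephased with probability $q=(1-e^{-c_*/4})^r$. Such a group cuts the chain and has $a=0$.

Inspect disjoint groups outwards from the middle $r$ qubits, as in (8). The cluster has mean size at most $r+2r(1-q)/q\le2r/q$. It retains independent dephasing of variance $c_*/2$, so its coefficient per qubit is at most the uncorrelated value $1/(e^{c_*/2}-1)$ [11,12]. Hence $a_{n+r+m}\le a_n+a_m+\Gamma'$.

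Apply Fekete's lemma in the variable $n+r$. For the ring, the same inspection gives $F_N\le a_N+O(1)$. For either boundary condition, blocks separated by $r$ idle qubits give the lower bound through (4). ∎

### 4.2. Phase estimation with nearest-neighbour correlations

Let $r=1$ and $c_*=c_1-2|c_2|>0$. Define

$$d_0=e^{c_1}-1+2\sinh c_2,\qquad d_1=e^{c_1+c_2}-1+\sinh c_2,$$
$$d_2=\tfrac12\big(e^{2c_1+2c_2}+e^{c_1+2c_2}-2+\sinh c_2\big).$$

Spin-squeezed Ramsey interferometry attains $\lambda=1/d_0$ [2,7]. In a model with exponentially decaying correlations, Ghosh et al. [7] found numerically that it can be beaten when the correlations are negative, while it is practically optimal when they are positive.

Put $b=e^{c_1}-1$, $b_*=e^{c_*}-1$, $t=e^{c_2}-1$ and $\chi=\cosh c_2-1$.

**Theorem 4.** We have

$$f\ge\lambda+\frac{(d_1-d_0)^2}{d_0(d_0d_2-d_1^2)}, \tag{13}$$

which exceeds $\lambda$ for every $c_2\ne0$. For any real $\gamma$, with $\Omega=2(\gamma+\lambda bt)^2/b_*^2$,

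$$f\le\lambda+\Omega+|\Omega+4\lambda\gamma-2\lambda^2\chi|+\frac{4(\gamma-\lambda\chi)^2}{b_*}+\lambda^2(e^{|c_2|}-1)^4\frac{b_*+b^2}{b_*^3}. \tag{14}$$

At fixed $c_1$,

$$\frac1f=e^{c_1}-1+2c_2-2c_2^2+O(c_2^3). \tag{15}$$

For the parameters $c_1=1$, $c_2=0.1$ used in [1], substituting $\gamma=-0.004$ gives $0.524\le f\le0.533$. The spin-squeezed value is $0.521$. The noise-splitting argument of [7], applied to this model, gives the upper bound $1/(b_*+4c_2)\approx0.615$.

*Proof. Step 1: a classical variational formula.* Take $\varphi=0$. The channel averages rotations by Gaussian angles $\theta$ of covariance $C$. For $\psi=\sum_j|j\rangle|\psi_j\rangle$, put $p_j=\|\psi_j\|^2$ and $p_jw_{jk}=-G_{jk}\operatorname{Im}\langle\psi_j|L_{jk}|\psi_k\rangle$. Then

$$p_jw_{jk}=-p_kw_{kj},\qquad S=\sum_{jk}p_jw_{jk}\,\mathbf 1\cdot(j-k).$$

The noise term satisfies

$$W=\sum_j\mathbb E\Big\|\sum_k(e^{i\theta\cdot(j-k)}-G_{jk})L_{jk}\psi_k\Big\|^2\ge\sum_jp_j\,w_j^{\rm T}K_jw_j,$$

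where $K_j(k,l)=e^{(j-k)^{\rm T}C(j-l)}-1$ for $k,l\ne j$. To obtain the inequality, project the $j$th vector on $\psi_j$ and drop the real parts of the coefficients, using that $K_j$ is real and positive semidefinite.

Equality holds for $\psi_j=\sqrt{p_j}$ and $L_{jk}=-i\sqrt{p_j/p_k}\,w_{jk}/G_{jk}$ on the support of $p$. Therefore

$$a_N=\sup_{p,w}\sum_jp_j\big(2u_j\cdot w_j-w_j^{\rm T}K_jw_j\big)\le\max_ju_j^{\rm T}K_j^{-1}u_j. \tag{16}$$

Here $u_{jk}=\mathbf 1\cdot(j-k)+v_{jk}$ for any symmetric $v$, which drops out of the sum by antisymmetry. The choice $v=0$ in the last expression is the right-logarithmic-derivative bound [16].

Write $s_x=2j_x-1$ and $z_x=|j_x-k_x|$. A function of $k$ vanishing at $j$ is a polynomial $R=\sum_{X\ne\emptyset}R_X\prod_{x\in X}z_x$. By the Schur product theorem, $K_j$ dominates the kernel for $C=c_*\mathbb 1$, which is $\prod_x(1+b_*z_xz_x')-1$. So $K_j$ is invertible and

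$$R^{\rm T}K_j^{-1}R\le\sum_XR_X^2/b_*^{|X|}. \tag{17}$$

Below we drop the index $j$ and boundary terms of size $O(1)$.

*Step 2: the lower bound.* Take $p$ uniform. Let $w$ equal $y_1s_x$ for the flip of qubit $x$, equal $y_2(s_x+s_{x+1})/2$ for the flip of qubits $x$ and $x+1$, and vanish otherwise.

For two flipped sets $X,Y$, put $c=\sum_{x\in X,y\in Y}C_{xy}$. Apart from the factors $y_1,y_2$, their mean contribution to $w^{\rm T}Kw$ is $2^{1-|X\cup Y|}(e^c-1)$ if they overlap, and $2^{2-|X|-|Y|}\sinh c$ otherwise. Per site, (16) gives

$$f\ge2(y_1+y_2)-d_0y_1^2-2d_1y_1y_2-d_2y_2^2.$$

The quadratic form is positive definite by the kernel comparison, and maximizing gives (13). Finally, $d_1-d_0=t\,[e^{c_1}-(1+e^{-c_2})/2]$ is non-zero for $c_2\ne0$.

*Step 3: the upper bound.* Choose

$$v=\gamma\sum_x\sum_{y=x\pm1}z_x(1-z_y)s_y.$$

This is symmetric in $j,k$, because $s_y$ appears only where they agree. Let $w^0$ equal $\lambda s_x$ on single flips and vanish otherwise. With $t_x=\chi+s_xs_{x+1}\sinh c_2$,

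$$Kw^0=\lambda\sum_xs_x\big[(1+bz_x)(1+t_{x-1}z_{x-1})(1+t_xz_{x+1})-1\big].$$

The residual $R=u-Kw^0$ has only the coefficients

$$R_{\{x\}}=(\gamma-\lambda\chi)(s_{x-1}+s_{x+1}),\qquad R_{\{x,x+1\}}=-(\gamma+\lambda bt)(s_x+s_{x+1}),$$
$$R_{\{x-1,x+1\}}=-\lambda s_xt_{x-1}t_x,\qquad R_{\{x-1,x,x+1\}}=bR_{\{x-1,x+1\}}.$$

Moreover,

$$2u\cdot w^0-w^{0\rm T}Kw^0=N\lambda+(4\lambda\gamma-2\lambda^2\chi)\sum_xs_xs_{x+1}. \tag{18}$$

Completing the square shows that $u^{\rm T}K^{-1}u$ equals (18) plus $R^{\rm T}K^{-1}R$. In (17), the adjacent pairs contribute $\Omega\sum_x(1+s_xs_{x+1})$. The other coefficients contribute at most $N$ times the last two terms of (14). This proves (14).

*Step 4: second order.* Setting $\gamma=-c_2^2/(4b)$ in (14) gives $f\le\lambda+2c_2^2/b^2+O(c_2^3)$.

For the reverse inequality, use (16) with $\gamma=0$ and

$$p_j\propto\exp\Big(-\frac{c_2}{b}\sum_xs_xs_{x+1}\Big),\qquad\nu=-\frac{c_2}{b^2}.$$

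Let $w_{jk}$ be $\sqrt{p_k/p_j}$ times $(\lambda-2\nu)s_x$ for single flips, and $\sqrt{p_k/p_j}$ times $\nu(s_x+s_{x+1})$ for flips of adjacent pairs. This has the required antisymmetry. Its non-zero entries are $w=w^0+w^1+O(c_2^2)$, where $w^1$ acts on any polynomial $P$ as

$$w^1\cdot P=\nu\sum_x(s_x+s_{x+1})P_{\{x,x+1\}}.$$

The residual $R$ is $O(c_2)$ on these flips, and $K$ vanishes between distant flips. Up to $O(Nc_2^3)$, the gain over (18) is therefore

$$2R\cdot w^1-w^{1\rm T}Kw^1=\frac{c_2^2}{b^2}\sum_x(s_x+s_{x+1})^2.$$

Since $\mathbb E\,s_xs_{x+1}=-\tanh(c_2/b)=O(c_2)$, we obtain $f\ge\lambda+2c_2^2/b^2+O(c_2^3)$. Inverting gives (15). ∎

### 4.3. Performance

By Theorems 1 and 3, additive accuracy $\delta$ requires one SDP for a block of length $O(1/\delta)$. Its size is $e^{O(1/\delta)}$, independently of $N$. The constants $\Gamma$ and $\Gamma'$ are conservative and become large for weak noise, so tensor networks remain the faster way to find good protocols.

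No algorithm for the class of Theorem 1 can run in time polynomial in both $1/\delta$ and the local dimension, unless $\mathrm{QMA}=\mathrm{BQP}$. To see this, take a nearest-neighbour Hamiltonian $\sum_{i<m}H_i$ on $m$ twelve-level particles, with $0\le H_i\le1$. Finding its ground energy $E_0$ to inverse-polynomial accuracy is QMA-hard [17].

Attach a position label in $\mathbb Z_m$ to each particle, a standard route to translation invariance [17,18]. Let the two-site operator $P$ equal $H_i/(2m)$ on labels $(i,i+1)$, with $H_m=0$, and the identity on all other label pairs. A correctly labelled run of $\ell$ sites contains at least $\ell/m-2$ full copies of the Hamiltonian, and each break costs $1\ge E_0/m$. So the ground energy per site of $\sum_xP_{x,x+1}$ is $e_0=E_0/(2m^2)$.

Now let $A$ send its particle left or right with equal probability. If both particles reach a link, let $B^\circ$ measure $\{\mathbb 1-P,P\}$ and, on the first outcome, emit a bit with probabilities $(1\pm\sin\varphi)/2$. In all other cases, including a reset of weight $p=1/2$, the link emits a blank. Each bit carries unit Fisher information and nothing else depends on $\varphi$. Hence $f=(1-e_0)/8$, which determines $E_0$.

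## 5. Summary

For one-dimensional correlated noise that occasionally disconnects the chain, the optimal QFI per particle exists, is approached by explicit protocols, and can be computed with a guaranteed error. Under assumption (9), the bounds of [6] converge to the true adaptive optimum. For the main example of TNQMetro we obtained closed-form bounds and the exact second-order optimum.

The general theorems allow ancillas. Their upper bounds remain valid without ancillas, but we proved ancilla-free attainability only for dephasing. Higher-dimensional lattices and continuous memories, such as the autoregressive noise of [7], remain open.
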